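\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4,indentfirst}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Periodic solutions of every minimal period for the $N$-vortex problem with arbitrary vorticities}
\author{Claude}
\date{Autonomous unpublished manuscript}
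\maketitle

\begin{abstract}
We study the Hamiltonian system
\[
\Ga_k\dot z_k=-i\nabla_{z_k}H_\Om(z),\quad k=1,\dots,N,
\]
for $N\ge2$ point vortices in a domain $\Om\subset\C$. For every bounded Lipschitz domain, all vorticities $\Ga_1,\dots,\Ga_N\ne0$ and every $T>0$ we obtain infinitely many collision-free periodic orbits with minimal period $T$. No genericity or nondegeneracy is assumed, and the total vorticity may vanish. If it does not vanish, then solutions with every small minimal period exist near each stable critical set of the Robin function. This extends a theorem of Bartsch and Dai on identical vortices and isolated critical points. The main construction splits one vortex at a time into a rapidly rotating pair and preserves a twist condition of Poincar\'e--Birkhoff type.
\end{abstract}

\section{Introduction}\label{sec:intro}

Point vortices of strengths $\Ga_1,\dots,\Ga_N\in\R\setminus\{0\}$ in an ideal fluid filling a domain $\Om\subset\C$ move according to
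\[
\Ga_k\dot z_k=-i\nabla_{z_k}H_\Om(z),\quad k=1,\dots,N. \tag{HS}
\]
The phase space is $\cF_N\Om=\{z\in\Om^N:z_j\ne z_k\text{ for }j\ne k\}$, and
\[
H_\Om(z)=\frac1{2\pi}\sum_{j\ne k}\Ga_j\Ga_k\log\frac1{|z_j-z_k|}-F(z),\qquad
F(z)=\sum_{j,k=1}^N\Ga_j\Ga_k\,g(z_j,z_k).
\]
Here $g$ is the regular part of a hydrodynamic Green's function $G(w,z)=-\frac1{2\pi}\log|w-z|-g(w,z)$; see \cite{Fl}. A single vortex travels along a level line of the Robin function $h(z)=g(z,z)$. For several vortices the energy levels are in general not compact, so the standard existence theorems for periodic orbits are not available.

Periodic solutions for any $N$ in general domains were first found by Bartsch and Dai \cite{BD}. They consider identical vortices and an isolated critical point of $h$ with nontrivial critical groups. For each small period they obtain a small rotating polygon near that point. Bartsch \cite{Ba} and Bartsch and Gebhard \cite{BG} allow different vorticities with nonzero sum, provided that the problem in the whole plane has a nondegenerate rigidly rotating solution. In \cite{BG} the solutions are shown to lie on global continua. Gebhard \cite{Ge} places several nondegenerate rotating clusters at a nondegenerate equilibrium of fewer vortices. Identical vortices following one another along a smooth boundary are constructed in \cite{BDG}. All these results concern small periods.

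More is known for $N=2$. If $\Ga_1+\Ga_2\ne0$, Bartsch and Sacchet \cite{BS} find infinitely many solutions with prescribed minimal period in which a tight pair follows a star-shaped level line of $h$. In convex domains this covers a bounded interval of periods. F\'ejoz and Wang \cite{FW} construct periodic orbits and invariant tori on prescribed energy levels in smooth domains, both near collisions and near the boundary. For dipoles on surfaces see \cite{BP}. To our knowledge, even the existence of one nonconstant periodic solution for arbitrary $N$ and arbitrary vorticities in a smooth bounded domain has been open.

Theorem~\ref{thm:global} settles this question and shows that every $T>0$ is the minimal period of infinitely many orbits. Theorems~\ref{thm:local} and \ref{thm:rigid} remove the hypotheses of equal vorticities and of an isolated critical point from the existence theorem of \cite{BD}.

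We avoid nondegeneracy hypotheses by using nested pairs on widely separated scales in place of rigid clusters. Such configurations go back to Khanin's work on quasiperiodic motions \cite{Kh}; see also \cite{IS}. Our existence criterion is a variant of the higher-dimensional Poincar\'e--Birkhoff theorems of Conley and Zehnder \cite{CZ} and Fonda and Ure\~na \cite{FU}, and we prove it with Chaperon's discrete action \cite{Ch}. The way in which a single pair is confined by the energy and made to twist is taken from \cite{BS}. The new point is a form of the twist condition which survives the addition of a fast rotation, so that the construction can be iterated at a fixed period. If the total vorticity vanishes, we also let one vortex run along the boundary. For two vortices in smooth domains this regime, including the effective potential used in Lemma~\ref{lem:boundary}, is studied in \cite{FW}.

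\section{Statement of results}\label{sec:results}

Throughout, $N\ge2$, all $\Ga_k$ are nonzero, $\Ga=\sum_k\Ga_k$, and $g:\Om\times\Om\to\R$ is symmetric and at least of class $C^2$. Solutions are called distinct if their orbits differ.

A bounded Lipschitz domain is bounded by finitely many Jordan curves $C_0,\dots,C_l$, where $C_0$ denotes the outer one. Its hydrodynamic Green's functions have the form
\begin{equation}\label{eq:green}
G(w,z)=G_{\rm Dir}(w,z)+\sum_{j,k=0}^lc_{jk}\,\omega_j(w)\omega_k(z),
\end{equation}
where $G_{\rm Dir}$ is the Dirichlet Green's function and $\omega_j$ is the harmonic measure of $C_j$; see \cite[Chapter 15]{Fl}. We admit any symmetric real matrix $(c_{jk})$. Recall that $h(z)\to\infty$ as $z\to\pa\Om$.

\begin{Thm}\label{thm:global}
Let $\Om$ be bounded, and assume one of the following:
\begin{itemize}
\item[(i)] $\Om$ is a Lipschitz domain and $G$ is as in \eqref{eq:green};
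\item[(ii)] $\Ga\ne0$, $g\in C^\infty$, and $h(z)\to\infty$ as $z\to\pa\Om$.
\end{itemize}
Then for every $T>0$ system {\rm(HS)} has infinitely many distinct periodic solutions with minimal period $T$.
\end{Thm}

In the remaining results $\Om$ is an arbitrary domain. A \emph{block} for a $C^1$ vector field $X$ is a compact set $B$ such that $X\ne0$ on $\pa B$ and such that the exit set
\[
B^-=\{q\in B:\text{the orbit of $q$ leaves $B$ at arbitrarily small times }t>0\}
\]
is closed. The block is \emph{essential} if $H_*(B,B^-)\ne0$ in singular homology. A compact set $S$ of critical points of a $C^2$ function $f$ is \emph{stable} if each neighborhood of $S$ contains an essential block for $-\nabla f$.

An isolated critical point with nontrivial critical groups, as in \cite{BD}, is stable in this sense; see \cite{Chang,Co}. So is the set of global minimizers of a smooth function with compact sublevel sets. In that case one takes for $B$ the sublevel set of a regular value slightly above the minimum, so that $B^-=\emptyset$.

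A \emph{cluster decomposition} is a partition $P_1,\dots,P_m$ of $\{1,\dots,N\}$ with $m<N$ and $\ga_j:=\sum_{k\in P_j}\Ga_k\ne0$ for all $j$. We write $\cH:\cF_m\Om\to\R$ for the Hamiltonian of $m$ vortices of strengths $\ga_1,\dots,\ga_m$. For $a\in\C^m$ we define $\wh a\in\C^N$ by $\wh a_k=a_j$ for $k\in P_j$. The basic example is $m=1$, $\Ga\ne0$, where $-\cH=\Ga^2h$.

\begin{Thm}\label{thm:local}
Fix a cluster decomposition and a stable critical set $S$ of $-\cH$. For each $\eps>0$ there is $T_0>0$ such that, for every $0<T\le T_0$, {\rm(HS)} has a solution with minimal period $T$ in the $\eps$-neighborhood of $\{\wh a:a\in S\}$. If $m\le N-2$, there are infinitely many distinct such solutions for every $0<T\le T_0$.
\end{Thm}

Rigid clusters also persist near stable sets. Let $P_1=\{1,\dots,n\}$ and let the other clusters be singletons. Fix $t_0\in\R$ and a permutation $\sigma$ of $P_1$ with $\Ga_{\sigma(k)}=\Ga_k$, extended by the identity. We call a $2\pi$-periodic function $u$ \emph{symmetric} if $u_{\sigma(k)}(t)=u_k(t+t_0)$ for all $k$ and $t$. The choice $\sigma=\mathrm{id}$, $t_0=0$ is allowed.

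Let $Z(t)=e^{\pm it}Z(0)$ be a symmetric solution for the vortices $\Ga_1,\dots,\Ga_n$ in the whole plane, that is, with $g=0$. It is \emph{nondegenerate} if the symmetric solutions of the linearized system are spanned by $\dot Z$ and the translations. Examples are a pair with $\Ga_1+\Ga_2\ne0$ and trivial symmetry \cite[Example 2.3]{BG}, and the regular polygon of identical vortices with $\sigma=(1\,2\,\dots\,n)$, $t_0=2\pi/n$ \cite[Lemma 4.1]{BD}. We set $Z_k=0$ for $k>n$.

\begin{Thm}\label{thm:rigid}
Let $Z$ be nondegenerate and let $S$ be a stable critical set of $-\cH$. For every small $r>0$, {\rm(HS)} has a solution $z^r(t)=\wh{a_r}+ru^r(t/r^2)$ with minimal period $2\pi r^2$ and with $u^r$ symmetric. As $r\to0$ we have $\dist(a_r,S)\to0$ and $u^r\to Z$ in $H^1(\R/2\pi\Z,\C^N)$.
\end{Thm}

Finally, a cluster may follow a nonconstant solution of the one-vortex equation
\begin{equation}\label{eq:one}
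\dot v=i\Ga\nabla h(v).
\end{equation}

\begin{Thm}\label{thm:level}
Let $g\in C^\infty$, $\Ga\ne0$, and let $v_0$ solve \eqref{eq:one} with minimal period $\tau>0$. Suppose that each neighborhood of its orbit contains a closed orbit of smaller and one of larger minimal period. Then for every integer $\ell\ge1$ there are distinct solutions $z^{(n)}$ of {\rm(HS)} with minimal period $\ell\tau$ such that $z^{(n)}_k\to v_0$ uniformly as $n\to\infty$, for $k=1,\dots,N$.
\end{Thm}

\begin{Rem}
a) For $m=1$, the regular polygon and $S=\{a_0\}$, Theorem~\ref{thm:rigid} is \cite[Theorem 2.1]{BD} up to the normalization of $r$. Taking for $S$ the set of minimizers of $h$, we now obtain those choreographies in every bounded Lipschitz domain.

b) For smooth $g$, Theorem~\ref{thm:level} extends the existence result of \cite{BS} to all $N$. It also removes the star-shapedness, which answers the question in \cite[Remark 2.3\,e)]{BS}.

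c) Theorem~\ref{thm:global} fails for $N=1$: in the unit disc the orbit through $z\ne0$ has minimal period $2\pi^2(1-|z|^2)/|\Ga|$. It also fails without boundedness. In the upper half-plane $g(w,z)=-\frac1{2\pi}\log|w-\bar z|$, and positive vortices have no periodic motion because
\[
\frac d{dt}\sum_k\Ga_k\,\mathrm{Re}\,z_k=\frac1\pi\sum_{j,k}\Ga_j\Ga_k\frac{\mathrm{Im}(z_j+z_k)}{|z_j-\bar z_k|^2}>0 .
\]
\end{Rem}

\begin{Rem}
a) We do not know whether the Lipschitz condition is needed when $\Ga=0$. For $N\ge3$ and small $T$ it is not. Let $\Om$ be bounded and regular for the Dirichlet problem, let $G=G_{\rm Dir}$, and take the clusters $\{1,\dots,N-1\}$ and $\{N\}$. Then $-\cH=\Ga_N^2\big(h(a_1)+h(a_2)+2G(a_1,a_2)\big)$ has compact sublevel sets, and Theorem~\ref{thm:local} applies.

b) The clusters in Theorem~\ref{thm:level} consist of nested pairs. We do not decide the conjecture in \cite{BD,BS} that a rigid cluster of three or more vortices can travel periodically along a level line.
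\end{Rem}

\section{Preliminaries}\label{sec:prelim}

Let $S^1=\R/2\pi\Z$. We need two topological facts. The first is Wa\.zewski's principle \cite[Section II.2]{Co}: if a compact set has a closed exit set and contains no forward orbit, then it deformation retracts onto its exit set. The second is a case of the K\"unneth formula: if a pair has nontrivial homology, then so do its products with $S^1$, with a closed ball $D$, and with $(D,\pa D)$.

\begin{Lem}\label{lem:crit}
Let $B\subset(S^1)^d\times\R^{d'}$ be an essential block for $X$, and let $k\ge0$. Suppose that
\[
\Psi(q,u)=\tfrac12\big(|u^+|^2-|u^-|^2\big)+\Psi_1(q,u),\qquad u=(u^+,u^-)\in\R^k\times\R^k,
\]
is $C^2$ near $B\times\R^{2k}$ and that $\nabla_u\Psi_1$ is bounded. If $\langle\nabla_q\Psi,X(q)\rangle>0$ whenever $q\in\pa B$ and $\nabla_u\Psi=0$, then $\Psi$ has a critical point in $B\times\R^{2k}$.
\end{Lem}

\begin{proof}
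Suppose not. Let $D\subset\R^k$ be a closed ball about $0$ of radius greater than $\sup|\nabla_u\Psi_1|$, and put $W=B\times D\times D$. The set $\Sigma=W\cap\{\nabla_u\Psi=0\}$ is compact. Hence there is a smooth function $\chi(q)\in[0,1]$, equal to $1$ near $\pa B$, such that $\langle\nabla_q\Psi,X\rangle>0$ on $\Sigma\cap\{\chi>0\}$. Consider the vector field
\[
V=\big(\de\chi X+\de(1-\chi)\nabla_q\Psi,\ \nabla_u\Psi\big),\qquad\de>0.
\]
Then $d\Psi(V)=\de A+|\nabla_u\Psi|^2$, where $A=\chi\langle\nabla_q\Psi,X\rangle+(1-\chi)|\nabla_q\Psi|^2$ is positive on $\Sigma$. For small $\de$ we get $d\Psi(V)>0$ on $W$, so every forward orbit leaves $W$. The exit set is the closed set
\[
W^-=(B^-\times D\times D)\cup(B\times\pa D\times D).
\]
Wa\.zewski's principle gives $H_*(W,W^-)=0$, which contradicts the K\"unneth formula.
\end{proof}

System (HS) is Hamiltonian for the symplectic form $\sum_k\Ga_k\,d\,\mathrm{Re}\,z_k\wedge d\,\mathrm{Im}\,z_k$. In canonical coordinates it reads $\dot x=\nabla_yH$, $\dot y=-\nabla_xH$.

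By a \emph{cylinder} $M$ we mean the space of all $(x,y)\in\R^n\times\R^n$ with some components of $x$, possibly none, taken modulo $2\pi$. These components are called angles. A \emph{winding vector} is an element $\nu\in\Z^n$ which vanishes in the components that are not angles. Given $\nu$ and a path $v=(x,y):[0,T]\to M$, we lift the angles continuously and set
\[
q(v)=\big(x(0),y(T)\big)\in M,\qquad p(v)=\big(y(0)-y(T),\ x(T)-x(0)-2\pi\nu\big)\in\R^{2n}.
\]
A \emph{trajectory} will always be a solution on the interval $[0,T]$.

\begin{Def}
Let $H$ be a $C^2$ Hamiltonian on a symplectic manifold $P$. A \emph{$T$-frame} $(M,U,K,\nu,X,B)$ for $H$ consists of
\begin{itemize}
\item a cylinder $M$, a winding vector $\nu$, and an open set $U\subset M$ which is identified with an open subset of $P$ by smooth canonical coordinates;
\item a function $K\in C^2(M)$ with $K=H$ on $U$, which is bounded together with its first and second derivatives;
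\item an essential block $B\subset M$ for a $C^1$ vector field $X$ defined near $B$.
\end{itemize}
Every trajectory $v$ of $K$ is required to satisfy:
\begin{itemize}
\item[(F1)] if $q(v)\in B$, then $v([0,T])\subset U$;
\item[(F2)] if $q(v)\in\pa B$, then $\langle p(v),X(q(v))\rangle>0$.
\end{itemize}
\end{Def}

\section{Finite-dimensional reduction}\label{sec:reduction}

\begin{Prop}\label{prop:frame}
If $H$ has a $T$-frame, then it has a $T$-periodic solution in $U$ with $x(T)=x(0)+2\pi\nu$. If the entries of $\nu$ have greatest common divisor $1$, then $T$ is its minimal period.
\end{Prop}

\begin{proof}
We lift $K$ to $\R^{2n}$. For a large integer $L$, the time-$T/L$ map $\phi:(x,y)\mapsto(x',y')$ of $K$ satisfies $\|D\phi-\mathrm{id}\|\le\frac12$. Therefore $(x,y)\mapsto(x,y')$ is a $C^1$ diffeomorphism of $\R^{2n}$. Along the solution determined by $(x,y')$ we define
\[
s(x,y')=\int_0^{T/L}\Big(K(x(t),y(t))+\langle y'-y(t),\dot x(t)\rangle\Big)\,dt .
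\]
Differentiation and integration by parts give
\begin{equation}\label{eq:gen}
\nabla_1s(x,y')=y-y',\qquad\nabla_2s(x,y')=x'-x.
\end{equation}
Thus $s$ is $C^2$ and has a bounded gradient. It is $2\pi$-periodic in the angles.

For $x_0,\dots,x_{L-1},y_1,\dots,y_L\in\R^n$ we put $x_L=x_0+2\pi\nu$ and
\[
\Psi=\sum_{j=1}^L\Big(s(x_{j-1},y_j)-\langle y_j,x_j-x_{j-1}\rangle\Big).
\]
We use the variables $q=(x_0,y_L)$ and $\xi_j=x_j-x_{j-1}$, $\eta_j=y_j-y_L$ for $1\le j<L$. Then
\[
\Psi=-\langle\xi,\eta\rangle-2\pi\langle\nu,y_L\rangle+\sum_{j=1}^Ls(x_{j-1},y_j).
\]
This is well defined for $q\in M$, and it has the form required in Lemma~\ref{lem:crit} with $u^\pm=(\xi\mp\eta)/\sqrt2$.

The condition $\nabla_u\Psi=0$ says that the derivatives with respect to $x_j$ and $y_j$ vanish for $1\le j<L$, that is,
\[
y_j-y_{j+1}=\nabla_1s(x_j,y_{j+1}),\qquad x_j-x_{j-1}=\nabla_2s(x_{j-1},y_j).
\]
Let $v$ be the trajectory of $K$ starting at $\big(x_0,\,y_1+\nabla_1s(x_0,y_1)\big)$. By \eqref{eq:gen} these equations imply $v(jT/L)=(x_j,y_j)$ for $1\le j<L$ and $v(T)=\big(x_{L-1}+\nabla_2s(x_{L-1},y_L),\,y_L\big)$. Hence $q=q(v)$ and
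\[
\nabla_q\Psi=\big(\nabla_1s(x_0,y_1)+y_1-y_L,\ \nabla_2s(x_{L-1},y_L)+x_{L-1}-x_L\big)=p(v).
\]
By (F2) and Lemma~\ref{lem:crit} there is a trajectory with $q(v)\in B$ and $p(v)=0$. It is closed, and by (F1) it is a solution for $H$. If it has period $T/j$, then $j$ divides every entry of $\nu$.
\end{proof}

The next two lemmas provide the frames from which our inductions start.

\begin{Lem}\label{lem:stable}
Let $S$ be a stable critical set of $-\cH$ and let $V$ be a neighborhood of $S$. For all sufficiently small $T>0$, $\cH$ has a $T$-frame with $U\subset V$.
\end{Lem}

\begin{proof}
We use the coordinates $x_j=\mathrm{Re}\,a_j$, $y_j=\ga_j\,\mathrm{Im}\,a_j$ on $M=\R^{2m}$, with $\nu=0$. Let $X$ be the vector field $\nabla_a\cH$ written in these coordinates. Choose an open neighborhood $U\subset V$ of $S$ with compact closure in $\cF_m\Om$, an essential block $B\subset U$ for $X$, and $K\in C^2_c(M)$ with $K=\cH$ on $U$. Uniformly over all trajectories of $K$ we have $v(t)=q(v)+O(T)$ and
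\[
p(v)=\int_0^T\nabla K(v(t))\,dt=T\,\nabla K(q(v))+O(T^2).
\]
Since $dK(X)=|\nabla_a\cH|^2>0$ on $\pa B$, both (F1) and (F2) hold for small $T$.
\end{proof}

\begin{Lem}\label{lem:twist}
Let $f\in C^\infty(\Om)$, $\ga\ne0$ and $T>0$. Consider one vortex of strength $\ga$ with Hamiltonian $-\ga^2f$, so that $\dot z=i\ga\nabla f(z)$.
\begin{itemize}
\item[a)] Let $A$ be a compact annulus filled with nonconstant periodic orbits. Suppose that its two boundary orbits have minimal periods $\tau_1<T/\ell<\tau_2$ for an integer $\ell\ge1$. Then there is a $T$-frame with $\nu=\ell$ and with $U$ contained in any given neighborhood of $A$.
\item[b)] If $\Om$ is bounded and $f(z)\to\infty$ as $z\to\pa\Om$, then such $A$ and $\ell$ exist.
\end{itemize}
\end{Lem}

\begin{proof}
a) Take action-angle variables $(\theta,I)$ near $A=S^1\times[a,b]$, oriented so that $\dot\theta>0$. Restrict the Hamiltonian to a small neighborhood $U$ of $A$ and extend it to a compactly supported smooth function $K(I)$. Then $I$ is constant on trajectories, and $p(v)=X(q(v))$ with $X=(0,TK'(I)-2\pi\ell)$. On $A$ we have $K'=2\pi/\tau$, where $\tau$ is the minimal period. So $TK'-2\pi\ell$ has opposite signs at $a$ and $b$. Therefore $B=A$ is a block with $B^-=\emptyset$ or $B^-=\pa B$. It is essential, and (F1) and (F2) hold.

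b) The nonconstant periodic orbits fill an open set. Each component $A_*$ of this set is an annulus, foliated by nested orbits $\Lambda_c\subset f^{-1}(c)$ with $c$ in an open interval $J$. Their periods are $\tau(c)=\int_{\Lambda_c}|\ga\nabla f|^{-1}\,ds$.

By Sard's theorem almost every level above $\min f$ is a nonempty union of such orbits. Since $\Om$ has finite area, the coarea formula yields an orbit of period less than $T$. Let $A_*$ be the component containing it. It suffices to show that the interval $\{T/\tau(c):c\in J\}$ has an integer in its interior.

Otherwise this interval lies in $[\ell,\ell+1]$ for some integer $\ell\ge1$, so $\tau$ is bounded above and bounded away from $0$ on $J$. The area of $A_*$ equals $|\ga|\int_J\tau\,dc$. Hence $J$ is bounded, and $A_*$ has compact closure in $\Om$. Let $c$ tend to that endpoint $c_*$ of $J$ toward which the nested curves $\Lambda_c$ grow. Along a subsequence the corresponding solutions converge to a periodic solution on the level $c_*$. This solution is nonconstant because the diameters of the $\Lambda_c$ do not decrease. Its orbit meets the closure of the component $A_*$, and so it lies in $A_*$. This contradicts $c_*\notin J$.
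\end{proof}

\section{Adding a fast rotation}\label{sec:fast}

Fix $T>0$ and a $C^2$ Hamiltonian $H_0$ on $P$. Let $(\theta,I)\in S^1\times(0,\infty)$ be a further canonical pair. We consider Hamiltonians
\[
H(v,\theta,I)=H_0(v)+E(I)+R(v,\theta,I),
\]
where $E$ is $C^2$ for small $I>0$, and $R$ is $C^2$ on an open set which, for each compact $C\subset P$, contains $C\times S^1\times(0,\de]$ for some $\de>0$. We assume:
\begin{itemize}
\item[(R1)] $R\to0$ and $\nabla_vR\to0$ as $I\to0$, uniformly for $(v,\theta)$ in compact sets;
\item[(R2)] $|E(I)|\to\infty$ as $I\to0$;
\item[(R3)] there is $\kappa\in\{\pm1\}$ such that, for each compact $C\subset P$ and each $L>0$, there is $\de>0$ for which all trajectories of $H$ in $C\times S^1\times(0,\de]$ satisfy $\kappa\big(\theta(T)-\theta(0)\big)>L$.
\end{itemize}

\begin{Lem}\label{lem:rotor}
Suppose that {\rm(R1)--(R3)} hold and that $H_0$ has a $T$-frame $(M,U,K,\nu,X,B)$. Let $\eps>0$. For every sufficiently large integer $k$, $H$ has a $T$-frame in the coordinates $(v,\theta,I)$ with winding vector $(\nu,\kappa k)$ and with domain $U'\subset U\times S^1\times(0,\eps)$. If $\nu\ne0$, then $H$ has infinitely many distinct solutions with minimal period $T$ in $U\times S^1\times(0,\eps)$.
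\end{Lem}

\begin{proof}
{\sc Step 1.}\quad Confinement of $I$.

The trajectories of $K$ with $q(v)\in B$ form a compact family. By (F1) they fill a compact subset of $U$. Choose $\chi\in C_c^\infty(U)$ equal to $1$ on an open neighborhood $V$ of this subset. After decreasing $\eps$, the function
\[
K^*(v,\theta,I)=K(v)+E(I)+\chi(v)R(v,\theta,I)
\]
is defined on $M\times S^1\times(0,\eps]$, and $|\chi R|+|\nabla_v(\chi R)|\le1$ there. We have $K^*=H$ when $v\in V$. Along solutions for $K^*$ the velocity $\dot v$ is uniformly bounded, and conservation of $K^*$ gives
\[
|E(I(t))-E(I(T))|\le2\sup|K|+2.
\]
In view of (R2), every solution with $I(T)$ small therefore exists on $[0,T]$, and
\begin{equation}\label{eq:conf}
\max_{[0,T]}I\to0\quad\text{uniformly as }I(T)\to0.
\end{equation}
For the same reason, if $b$ is small and $0<a<b$, then all trajectories with $I(T)\in[a,b]$ keep $I(t)$ in one compact interval $J_{a,b}\subset(0,\eps)$.

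{\sc Step 2.}\quad The slow variables.

If $b$ is small enough, every trajectory of $K^*$ with $I(T)\le b$ and $q(v)\in B$ satisfies
\begin{equation}\label{eq:slow}
v([0,T])\subset V,\qquad\text{and}\qquad\langle p(v),X(q(v))\rangle>0\ \text{ if }q(v)\in\pa B.
\end{equation}
Indeed, consider a sequence of counterexamples with $I(T)\to0$. By \eqref{eq:conf}, (R1) and the Arzel\`a--Ascoli theorem, a subsequence of their $v$-components converges uniformly to a trajectory of $K$ with $q\in B$. This contradicts the choice of $V$ or (F2). We fix such a $b$. The trajectories in \eqref{eq:slow} are then trajectories of $H$.

{\sc Step 3.}\quad The twist.

The trajectories with $q(v)\in B$ and $I(T)=b$ form a compact family. Let $k$ be any integer such that $\kappa(\theta(T)-\theta(0))<2\pi k$ on this family. By \eqref{eq:conf}, \eqref{eq:slow} and (R3) there is $a\in(0,b)$ such that $\kappa(\theta(T)-\theta(0))>2\pi k$ whenever $q(v)\in B$ and $I(T)=a$.

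Let $\mathcal T$ be the compact family of trajectories of $K^*$ with $q(v)\in B$ and $I(T)\in[a,b]$. On $\mathcal T$ the continuous function
\[
\Delta=\theta(T)-\theta(0)-2\pi\kappa k
\]
has the sign $\kappa$ when $I(T)$ is near $a$, and the sign $-\kappa$ when $I(T)$ is near $b$. We can therefore choose $Y\in C^\infty(\R)$, supported near $a$ and $b$, such that
\begin{equation}\label{eq:Y}
Y(a)=\kappa,\qquad Y(b)=-\kappa,\qquad\Delta\cdot Y(I(T))\ge0\ \text{ on }\mathcal T.
\end{equation}

{\sc Step 4.}\quad The new frame.

Let $\beta\in C_c^\infty(0,\eps)$ equal $1$ on an open interval $J\supset J_{a,b}$. For $\lambda>0$ we set
\begin{gather*}
M'=M\times S^1\times\R,\qquad U'=V\times S^1\times J,\qquad K'=\beta(I)K^*,\\
B'=B\times S^1\times[a,b],\qquad X'=\big(X,\,0,\,\lambda Y(I)\big).
\end{gather*}
The function $K'$, extended by $0$, is bounded in $C^2$ and equals $H$ on $U'$. The set $B'$ is a block for $X'$. Its exit set is $B^-\times S^1\times[a,b]$ if $\kappa=1$, and the union of this set with $B\times S^1\times\{a,b\}$ if $\kappa=-1$. So $B'$ is essential by the K\"unneth formula.

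Write $q'$ and $p'$ for the new maps $q$ and $p$. Then $q'=(q(v),\theta(0),I(T))$. By uniqueness of solutions, the trajectories of $K'$ with $q'\in B'$ are exactly those in $\mathcal T$. This proves (F1). For these trajectories
\[
\langle p',X'(q')\rangle=\langle p(v),X(q(v))\rangle+\lambda\,\Delta\cdot Y(I(T)).
\]
If $q(v)\in\pa B$, this is positive by \eqref{eq:slow} and \eqref{eq:Y}. If $I(T)\in\{a,b\}$, then by compactness the first term is bounded, while $\Delta\cdot Y(I(T))=|\Delta|$ is bounded away from $0$. Hence (F2) holds for large $\lambda$.

Finally let $\nu\ne0$. For each large prime $k$ the entries of $(\nu,\kappa k)$ have greatest common divisor $1$, and Proposition~\ref{prop:frame} gives a solution with minimal period $T$. Different primes give different winding numbers of $\theta$, hence distinct solutions.
\end{proof}

Our first application is to split a vortex.

\begin{Prop}\label{prop:split}
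Fix a cluster decomposition, and suppose that $\cH$ has a $T$-frame with domain $U$ and winding vector $\nu$. Assume $\nu\ne0$ or $m\le N-2$. Then for each $\eps>0$, {\rm(HS)} has infinitely many distinct solutions $z$ with minimal period $T$ whose centers of vorticity $c_j=\ga_j^{-1}\sum_{k\in P_j}\Ga_kz_k$ satisfy $c(t)\in U$ and $|z(t)-\wh{c(t)}|<\eps$ for all $t$.
\end{Prop}

\begin{proof}
Let $H_0(v)$ be any vortex Hamiltonian in $\Om$, and let one of its vortices have position $w$ and strength $\ga=\alpha+\beta$, where $\alpha\beta\ga\ne0$. Let $H$ be the Hamiltonian obtained by replacing this vortex with two vortices of strengths $\alpha$ and $\beta$ at
\[
z'=w-\frac\beta\ga\zeta,\qquad z''=w+\frac\alpha\ga\zeta.
\]
In the variables $(v,\zeta)$ the symplectic form is that of $v$ plus $\mu\,d\,\mathrm{Re}\,\zeta\wedge d\,\mathrm{Im}\,\zeta$, where $\mu=\alpha\beta/\ga$. So $\theta=-\mathrm{sgn}(\mu)\arg\zeta$ and $I=|\mu||\zeta|^2/2$ form a canonical pair. We have
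\[
H=H_0(v)-\frac{\alpha\beta}\pi\log|\zeta|+R(v,\zeta),
\]
where $R$ is $C^2$ across $\zeta=0$, and $R(v,0)=0$ because $\alpha+\beta=\ga$. This gives (R1) and (R2). From $\mu\dot\zeta=-i\nabla_\zeta H$ we obtain
\[
\frac d{dt}\arg\zeta=\frac\ga{\pi|\zeta|^2}+O\big(|\zeta|^{-1}\big)\qquad\text{as }\zeta\to0,
\]
locally uniformly in $v$. This gives (R3), so Lemma~\ref{lem:rotor} applies.

A cluster with $n\ge2$ members and total strength $\ga\ne0$ contains an index $k$ with $\Ga_k\ne\ga$, since otherwise $\ga=n\ga$. We can therefore split it with $\beta=\Ga_k$ and $\alpha=\ga-\Ga_k\ne0$. Thus $N-m$ splittings lead from $\cH$ to $H_\Om$, and none of them moves the centers $c_j$. We apply Lemma~\ref{lem:rotor} at each step with a sufficiently small bound on $I$. Before the last step the winding vector is nonzero, either because $\nu\ne0$ or because there has been an earlier step. The last assertion of the lemma completes the proof.
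\end{proof}

The second application concerns a vortex near the boundary. For the rest of this section $\Om$ is a bounded Lipschitz domain and $G$ is as in \eqref{eq:green}. Let $\Om_0\supset\Om$ be the domain enclosed by $C_0$, with Dirichlet Green's function $G_0$ and Robin function $h_0$. We put $d(z)=\dist(z,C_0)$ and $\psi=\sum_jc_{j0}\omega_j$.

Call $e\in\C$ \emph{inward} at $p\in C_0$ if there is $\de>0$ such that $z+te'\in\Om_0$ whenever $z\in\overline{\Om}_0$, $|z-p|<\de$, $|e'-e|<\de$ and $0<t<\de$. Inward vectors exist by the Lipschitz condition. They form a convex cone, and each of them remains inward at nearby points. A partition of unity therefore gives a smooth vector field $e$ near $C_0$ which is inward at every point of $C_0$. We fix such a field.

\begin{Lem}\label{lem:lip}
As $d(z)\to0$ the following hold.
\begin{itemize}
\item[a)] $G(\cdot,z)\to\psi$ in $C^1_{\rm loc}(\Om)$, and $d(z)\nabla_zG(w,z)\to0$ locally uniformly in $w\in\Om$.
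\item[b)] $\limsup\, d(z)\langle\nabla h(z),e(z)\rangle<0$.
\end{itemize}
\end{Lem}

\begin{proof}
a) We have $0\le G_{\rm Dir}(w,z)\le G_0(w,z)\to0$ locally uniformly in $w$. Moreover $\omega_0(z)\to1$ and $\omega_k(z)\to0$ for $k\ge1$. Hence $G(w,z)-\psi(w)\to0$ locally uniformly in $w$. Both claims follow from the interior gradient estimate for harmonic functions. For the second one it is applied in the disc of radius $d(z)$ about $z$.

b) We first reduce to $\Om_0$. The function $k=G_0-G$ is symmetric and harmonic in each variable, and $(h-h_0)(z)=k(z,z)$. For $w$ near $C_0$ the maximum principle gives
\[
0\le G_0(w,z)-G_{\rm Dir}(w,z)\le C\big(1-\omega_0(z)\big)
\]
with $C$ independent of $w$. So $k(w,z)+\psi(w)\to0$ as $d(z)\to0$, uniformly for such $w$. The gradient estimate now yields $d(z)\nabla(h-h_0)(z)\to0$, and it suffices to treat $h_0$.

If $\phi$ maps the unit disc conformally onto a domain $D$, then the Robin function of $D$ satisfies
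\begin{equation}\label{eq:liou}
h_D(\phi(\zeta))=-\frac1{2\pi}\log\big((1-|\zeta|^2)|\phi'(\zeta)|\big),\qquad\Delta h_D=\frac2\pi\exp(4\pi h_D).
\end{equation}
Let $z_n\to p\in C_0$ and put $D_n=(\Om_0-z_n)/d(z_n)$. By the Schwarz lemma and Koebe's theorem, the Riemann maps onto $D_n$ with $\phi_n(0)=0$ and $\phi_n'(0)>0$ satisfy $1\le\phi_n'(0)\le4$. A subsequence converges to a conformal map onto a domain $D\ne\C$. By Carath\'eodory's kernel theorem \cite[Section 1.4]{Po}, $D$ is the largest domain containing $0$ each of whose compact subsets lies in $D_n$ for all large $n$. By \eqref{eq:liou},
\[
d(z_n)\nabla h_0(z_n)=\nabla h_{D_n}(0)\to\nabla h_D(0).
\]
It remains to show that $u=\langle\nabla h_D,e(p)\rangle$ is negative at $0$.

Let $e'$ be close to $e(p)$, let $t>0$, and let $Q\subset D$ be a closed disc. Since $e(p)$ is inward, $Q+[0,t]e'\subset D_n$ for large $n$. Consequently
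\begin{equation}\label{eq:cone}
D+te'\subset D\qquad\text{for all $t>0$ and all $e'$ near $e(p)$.}
\end{equation}
The Robin function decreases when the domain grows, so \eqref{eq:cone} implies $u\le0$. By \eqref{eq:liou} we have $\Delta u=8\exp(4\pi h_D)\,u$. If $u(0)=0$, the strong maximum principle gives $u\equiv0$. Since $h_D\to\infty$ at finite boundary points, $D$ is then a union of lines parallel to $e(p)$. Together with \eqref{eq:cone} this forces $D=\C$, a contradiction.
\end{proof}

\begin{Lem}\label{lem:boundary}
For all $\ga_1,\ga_2\ne0$ and $T>0$, the Hamiltonian $\cH$ of two vortices of strengths $\ga_1,\ga_2$ has a $T$-frame with nonzero winding vector. It also has infinitely many distinct solutions with minimal period $T$.
\end{Lem}

\begin{proof}
With $f=h-2(\ga_2/\ga_1)\psi$ we have
\[
\cH(w,z)=-\ga_1^2f(w)-\ga_2^2h(z)+R(w,z),\qquad R=2\ga_1\ga_2\big(G(w,z)-\psi(w)\big).
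\]
Since $\psi$ is bounded, Lemma~\ref{lem:twist} gives a $T$-frame for $H_0=-\ga_1^2f$ with $\nu\ne0$. By Lemma~\ref{lem:rotor} it suffices to find a canonical pair $(\theta,I)$ for $z$ near $C_0$ such that (R1)--(R3) hold.

For short positive times the flow of $e$ moves the points of $\overline\Om_0$ near $C_0$ into $\Om_0$. For small $\de$ it therefore maps $C_0\times(-\de,\de)$ injectively onto a set $V$, and $V\cap\Om$ corresponds to the positive times. By invariance of domain $V$ is open. By Lemma~\ref{lem:lip}\,b), $h$ decreases from $+\infty$ with negative derivative along each flow line in $V\cap\Om$. So there is $c_0$ such that, for $c\ge c_0$, the set $\Lambda_c=\{z\in V\cap\Om:h(z)=c\}$ is a smooth Jordan curve which crosses each flow line once, transversally. Choose a diffeomorphism $\vartheta:\Lambda_{c_0}\to S^1$ and extend it to $V$ so that it is constant on flow lines. Then $\vartheta$ is a smooth submersion, and $i\nabla\vartheta=\rho\,e$ with a continuous function $\rho$ which has no zero in $V$.

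On the annulus $\bigcup_{c>c_0}\Lambda_c$ we take action-angle variables for $-\ga_2^2h$. We let $2\pi I/|\ga_2|$ be the area between $\Lambda_c$ and $C_0$, and we let $\theta=0$ on the flow line $\vartheta=0$. Then $-\ga_2^2h$ is a function $E(I)$, and $I\to0$ if and only if $d(z)\to0$. Thus (R2) holds, and (R1) follows from Lemma~\ref{lem:lip}\,a).

Along solutions we have
\[
\frac d{dt}\vartheta(z)=\frac{\rho(z)}{\ga_2}\,\big\langle e(z),\,-\ga_2^2\nabla h(z)+\nabla_zR\big\rangle .
\]
By Lemma~\ref{lem:lip} the scalar product tends to $+\infty$ as $d(z)\to0$, locally uniformly in $w$. Both $\theta$ and $\vartheta$ parametrize each $\Lambda_c$ once, starting from the same point. Hence suitable lifts satisfy $|\theta\pm\vartheta|\le2\pi$ with a fixed choice of sign. This proves (R3).
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
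If $\Ga\ne0$, we use a single cluster. Lemma~\ref{lem:twist} with $f=h$ gives a $T$-frame for $\cH$ with $\nu\ne0$, and Proposition~\ref{prop:split} applies.

If $\Ga=0$, then (i) holds. For $N=2$ the claim is part of Lemma~\ref{lem:boundary}. For $N\ge3$ we use the clusters $\{1,\dots,N-1\}$ and $\{N\}$, whose strengths are $-\Ga_N$ and $\Ga_N$. Lemma~\ref{lem:boundary} gives a $T$-frame with $\nu\ne0$, and Proposition~\ref{prop:split} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Let $T=\ell\tau$. Lemma~\ref{lem:twist}\,a) gives $T$-frames with $\nu=\ell$ whose domains shrink to the orbit of $v_0$. By Proposition~\ref{prop:split} there are distinct solutions $z^{(n)}$ with minimal period $T$ whose centers of vorticity $c^{(n)}$ approach this orbit, and for which $z_k^{(n)}-c^{(n)}\to0$ uniformly. Adding the equations in (HS), we find
\[
\Ga\dot c^{(n)}=i\sum_k\nabla_{z_k}F(z^{(n)})=i\Ga^2\nabla h(c^{(n)})+o(1).
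\]
By Gronwall's lemma, $c^{(n)}\to v_0$ uniformly after suitable time shifts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We use a Lyapunov--Schmidt reduction as in \cite{BD,Ge}, with the position of the clusters as a parameter. Write $H_\Om=H^0+R$, where $H^0$ is the logarithmic interaction within $P_1$. For $a\in\cF_m\Om$ the function $R$ is $C^2$ near $\wh a$, and $R(\wh a)=\cH(a)$. Let $M_\Ga=\mathrm{diag}(\Ga_1,\dots,\Ga_N)$. For $r>0$ the function $\wh a+ru(t/r^2)$ solves (HS) if and only if
\[
\cE(r,a,u):=iM_\Ga\dot u-\nabla H^0(u)-r\nabla R(\wh a+ru)=0.
\]
For $r$ near $0$, $a$ in a compact neighborhood $Q$ of $S$, and $u$ near $Z$, this defines a $C^1$ map from symmetric $H^1$ loops to symmetric $L^2$ loops. It is the $L^2$ gradient with respect to $u$ of
\[
\Phi(r,a,u)=\int_0^{2\pi}\Big(\tfrac12\langle iM_\Ga\dot u,u\rangle-H^0(u)-R(\wh a+ru)\Big)\,dt .
\]

We have $\cE(0,a,Z)=0$. The operator $D_u\cE(0,a,Z)$ does not depend on $a$ and is self-adjoint with compact resolvent. By nondegeneracy its kernel is $\cN=\{\wh b:b\in\C^m\}\oplus\R\dot Z$. The implicit function theorem gives a $C^1$ map $W(r,a)$ into the symmetric $H^1$ loops, defined for small $|r|$ and $a\in Q$, such that
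\[
W(0,a)=0,\qquad W(r,a)\perp\cN\ \text{ in }L^2,\qquad\cE\big(r,a,Z+W(r,a)\big)\in\cN.
\]
Put $u=Z+W(r,a)$ and $\psi_r(a)=-\Phi(r,a,u)$. Since $D_aW$ takes values orthogonal to $\cN$,
\begin{equation}\label{eq:dpsi}
d\psi_r(a)[b]=\int_0^{2\pi}\big\langle\nabla R(\wh a+ru),\wh b\big\rangle\,dt .
\end{equation}
So $\psi_r$ is $C^2$, and $\nabla\psi_r\to2\pi\nabla\cH$ uniformly on $Q$ as $r\to0$.

Any neighborhood of $S$ in $Q$ contains an essential block $B$ for $X=\nabla\cH$. For small $r$ we have $\langle\nabla\psi_r,X\rangle>0$ on $\pa B$, and Lemma~\ref{lem:crit} with $k=0$ gives a critical point of $\psi_r$ in $B$. We can thus choose critical points $a_r$ with $\dist(a_r,S)\to0$. Put $u^r=Z+W(r,a_r)$, so that $u^r\to Z$ in $H^1$.

By \eqref{eq:dpsi} and the translation invariance of $H^0$, the element $\cE(r,a_r,u^r)\in\cN$ is orthogonal to all $\wh b$. Hence it equals $\lambda\dot Z$ for some $\lambda\in\R$. It is also orthogonal to $\dot u^r$, because $\langle\cE,\dot u^r\rangle$ is the time derivative of a periodic function. Since $\dot u^r\to\dot Z$ in $L^2$, we get $\lambda=0$ for small $r$. Finally $u^r_1-u^r_2$ has winding number $\pm1$ about $0$, so the period $2\pi r^2$ is minimal.
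\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
If $m\le N-2$, combine Lemma~\ref{lem:stable} with Proposition~\ref{prop:split}. If $m=N-1$, then one cluster is a pair with nonzero total strength and the others are singletons. A rotating pair is nondegenerate, so Theorem~\ref{thm:rigid} applies with $r=\sqrt{T/2\pi}$.
\end{proof}

\end{document}
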